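\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,total={6in,23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Lin{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\cB{\mathcal{B}}
\newcommand\tU{\widetilde U}
\newcommand\tf{\widetilde\varphi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[Activator-inhibitor systems]{Stable stationary solutions to general activator-inhibitor systems with small diffusion}
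\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general activator-inhibitor system with bistable kinetics and with activator diffusion $\eps^2$ is considered in a bounded domain of dimension $N\ge2$. For $\eps=0$, such systems can have many stable discontinuous stationary solutions. We prove that none of them is a limit of stable solutions with values in the bistable range, and we identify the limit of all non-constant stable solutions in that range. As $\eps\to0$, the inhibitor converges to the Maxwell value, the two phases of the activator mix everywhere in a fixed proportion, and the interface area per unit volume is at least $c\,\eps^{-1/3}$. This is the rate derived formally by Nishiura and Suzuki. We assume neither a variational structure nor any property of the interface. The main step shows that spectral stability of the non-self-adjoint linearisation implies a variational inequality.
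\end{abstract}

\maketitle

\section{Introduction}

We study stable patterns of the system
\begin{equation}\label{sys}
\begin{aligned}
u_t&=\eps^2\Delta u+f(u,v),&&x\in\Omega,\quad t>0,\\
\tau v_t&=\gamma\Delta v+g(u,v),&&x\in\Omega,\quad t>0,\\
\partial_\nu u&=\partial_\nu v=0,&&x\in\partial\Omega,\quad t>0.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded smooth domain, the constants $\gamma,\tau>0$ are fixed, and $\eps>0$ is small. The nonlinearities $f,g$ are smooth, $u$ is a bistable activator and $v$ is its inhibitor.

For $\eps=0$, problem \eqref{sys} is a reaction-diffusion-ODE system. Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS} constructed, in every dimension, stable stationary solutions to such systems in which $u$ jumps between two branches of the equation $f=0$, along the boundary of a small set of arbitrary shape. Discontinuous solutions were first introduced as the leading term of layered solutions for $\eps>0$, see \cite{Fife,MTH}, and on an interval these layered solutions are stable \cite{NF}. This leads to two questions in higher dimensions.
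\begin{enumerate}
\item Which discontinuous patterns are limits of stable patterns as $\eps\to0$?
\item What do the stable patterns of \eqref{sys} look like for small $\eps$?
\end{enumerate}

Nishiura and Suzuki \cite{NS} proved that layered solutions with a matched asymptotic expansion around a smooth limiting interface are unstable. They inferred that stable patterns should become fine or complicated, and formally derived the length scale $\eps^{1/3}$, see also \cite{MO}. Planar and spherical interfaces are analysed in \cite{TN,SS,CD}. In all these rigorous results the form of the solution is prescribed. Results without such an ansatz concern variational models. For the FitzHugh-Nagumo system and the Ohta-Kawasaki energy, the scale $\eps^{1/3}$ and the uniform distribution of \emph{global minimisers} are known \cite{Osh,Cho,ACO,Spa}, and sharp-interface minimisers have recently been identified in some cases \cite{Reg}. A general system \eqref{sys} has no known energy, and its linearisation is not self-adjoint.

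We answer both questions for general $f$ and $g$ and for all spectrally stable solutions with values in the bistable range (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The proof rests on the fact that the linearisation at a stable solution is nearly symmetric on the modes which decide stability. Consequently, every stable solution satisfies a variational inequality (Theorem~\ref{thm:var}).

Several tools are classical. Testing with derivatives of the solution goes back to \cite{CH,Mat,SZ}, and dividing them by a positive eigenfunction to \cite{BCN,AC}. The quantity $H$ in Lemma~\ref{lem:profile} is Modica's function \cite{Mod}, whose gradient was estimated through stability in \cite{Ton}; a related Liouville theorem is in \cite{LWWW}. The use of triangular truncation to locate spectra of nearly self-adjoint operators is due to Macaev \cite{GK} and Kahan \cite{Kah}.

The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:eig}, we obtain a first bound for the linearised activator equation. It is used in Section~\ref{sec:layers} to describe transition layers. Theorem~\ref{thm:var} is proved in Section~\ref{sec:var} and Theorem~\ref{thm:main} in Section~\ref{sec:limit}. In Section~\ref{sec:ex}, we return to the model example of \cite{CMKS}, which shows that the exponent $1/3$ is optimal.

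\subsection*{Notation}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the product in $L^2(\Omega)$, and $\|\cdot\|_{-1}$ for the norm of the dual of $H^1(\Omega)$. The symbol $\Delta_\nu$ denotes the Neumann Laplacian, $B_r(x)$ is a ball intersected with $\Omega$, and $\|\cdot\|_{S_p}$ is the Schatten norm. Constants $C,c>0$ depend on neither $\eps$ nor the solution. The exponent $\eta>0$ is arbitrarily small and may change from line to line. Since $N\ge2$, the Sobolev and H\"older inequalities give
\begin{equation}\label{small}
\|\psi\|_{L^2(B_r)}\le C_\eta r^{1-\eta}\|\psi\|_{H^1},\qquad \|z\,1_{B_r}\|_{-1}\le C_\eta r^{1-\eta}\|z\|.
\end{equation}
A \emph{partition at scale $r$} is a family of smooth functions $\zeta_k$, supported in balls of radius $r$ with bounded overlap, such that $\sum\zeta_k^2=1$ and $|\nabla\zeta_k|\le C/r$.

\section{Main results}\label{sec:main}

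\subsection{Stationary solutions}
We fix a compact rectangle $\mathcal R=[u_0,u_1]\times I$ and impose the following assumptions.

\begin{assumption}\label{A1}
For every $v\in I$, the function $f(\cdot,v)$ has exactly three zeros $h_-(v)<h_0(v)<h_+(v)$ in $[u_0,u_1]$, all of them interior, with $f_u<0$ at $h_\pm(v)$ and $f_u>0$ at $h_0(v)$. The function
\[
J(v)=\int_{h_-(v)}^{h_+(v)}f(u,v)\,du
\]
vanishes at some $v^*\in I$, called the Maxwell value.
\end{assumption}

\begin{assumption}\label{A2}
We have $f_v<0$, $g_u>0$ and $g_v<0$ on $\mathcal R$.
\end{assumption}

Notice that $J'<0$. We put $h_\pm^*=h_\pm(v^*)$ and $g_\pm=g(h_\pm^*,v^*)$, so that $g_-<g_+$.

\begin{defi}
A \emph{stationary solution} is a classical time-independent solution $(U,V)$ to \eqref{sys} with values in $\mathcal R$. We set
\[
a=g_u(U,V),\qquad b=-f_v(U,V),\qquad L=\eps^2\Delta_\nu+f_u(U,V).
\]
The solution is \emph{stable} if the operator
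\[
\Lin(\varphi,\psi)=\big(L\varphi-b\psi,\ \tau^{-1}(\gamma\Delta_\nu\psi+a\varphi+g_v(U,V)\psi)\big)
\]
on $L^2(\Omega)^2$ has no eigenvalue with a positive real part.
\end{defi}

This is the weakest usual notion: a solution which is not stable in this sense is unstable in the Lyapunov sense.

\subsection{Shape of stable stationary solutions}

\begin{theorem}[Limit of stable solutions]\label{thm:main}
Let $N\ge2$ and let Assumptions \ref{A1} and \ref{A2} hold. Let $(U_\eps,V_\eps)$ be non-constant stable stationary solutions for a sequence $\eps\to0$. Then $g_-\le0\le g_+$, and the following statements hold with $\vartheta=-g_-/(g_+-g_-)$.
\begin{enumerate}
\item[(i)] $V_\eps\to v^*$ in $C^1(\overline\Omega)$.
\item[(ii)] For every continuous function $\Psi$, weakly-$*$ in $L^\infty(\Omega)$,
\[
\Psi(U_\eps)\rightharpoonup\vartheta\,\Psi(h_+^*)+(1-\vartheta)\,\Psi(h_-^*).
\]
\item[(iii)] If $g_-<0<g_+$, then there is $c>0$, independent of the sequence, such that
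\[
\liminf_{\eps\to0}\ \eps^{1/3}\int_\cO|\nabla U_\eps|\ \ge\ c\,|\cO|\qquad\text{for every open set }\cO\subseteq\Omega.
\]
\end{enumerate}
\end{theorem}

By the coarea formula, the integral in (iii) measures the area of the level sets of $U_\eps$. Thus, in every part of $\Omega$, the mean width of the phases (volume divided by interface area) is at most $C\eps^{1/3}$.

\begin{cor}\label{cor:main}
Under the same assumptions:
\begin{enumerate}
\item[(a)] Every $L^1$-limit of stable stationary solutions as $\eps\to0$ is constant. In particular, no discontinuous stationary solution of the reaction-diffusion-ODE system is such a limit.
\item[(b)] If $g_-g_+>0$, then all stable stationary solutions are constant for small $\eps$.
\end{enumerate}
\end{cor}

Indeed, (b) is contained in Theorem~\ref{thm:main}. In (a), statement (ii) is compatible with strong convergence only if $\vartheta\in\{0,1\}$.

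\subsection{Variational inequality}

\begin{theorem}[Variational inequality]\label{thm:var}
Let $N\ge2$ and let Assumptions \ref{A1} and \ref{A2} hold. There is $C>0$ such that, for every $\eta>0$ and all sufficiently small $\eps$, every stable stationary solution satisfies
\begin{equation}\label{var}
\int_\Omega\big(f_u(U,V)\varphi^2-\eps^2|\nabla\varphi|^2\big)\le C\|f_v(U,V)\varphi\|_{-1}^2+\eps^{3/2-\eta}\|\varphi\|^2
\end{equation}
for all $\varphi\in H^1(\Omega)$ supported in a ball of radius $\eps^{1/4}$.
\end{theorem}

\begin{rem}
If $g_u/f_v$ is constant, the system is of skew-gradient type \cite{Yan}. Then \eqref{var}, even without its last term, is an elementary consequence of stability. For general systems, the point is that $3/2>4/3$, where $\eps^{4/3}$ is the size of the eigenvalues which decide stability on the scale $\eps^{1/3}$.
\end{rem}

\begin{rem}
Statement (iii) bounds the mean width of the phases; we do not prove that each single domain has width $O(\eps^{1/3})$. Solutions for which $V$ reaches a fold of the curve $f=0$ are not covered. In Section~\ref{sec:ex}, all stationary solutions automatically take values in $\mathcal R$.
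\end{rem}

\section{Principal eigenvalue}\label{sec:eig}

Let $\lambda_1$ be the largest eigenvalue of $L$, with an eigenfunction $\Phi>0$, and let
\[
\Lambda=\max(\lambda_1,\eps).
\]
Elliptic estimates and the Harnack inequality, applied after the dilation $x\mapsto x/\eps$ in the second and third bounds, give
\begin{equation}\label{ell}
\|V\|_{W^{2,p}}\le C_p\ \ (p<\infty),\quad |D^kU|+|D^kV|\le C_k\eps^{-k},\quad |D^k\Phi|\le C_k\eps^{-k}\Phi.
\end{equation}
For a partition at scale $r$, we have $\sum_k\la L\zeta_k\Phi,\zeta_k\Phi\ra\ge(\lambda_1-C\eps^2r^{-2})\|\Phi\|^2$. Hence there is $\varphi$, supported in a ball of radius $r$, with
\begin{equation}\label{ims}
\|\varphi\|=1,\qquad\la L\varphi,\varphi\ra\ge\lambda_1-C\eps^2r^{-2}.
\end{equation}

We use Macaev's theorem \cite[Ch.~III]{GK}: for $1<p<\infty$, the map $\mathcal T$ which keeps the strictly lower triangular part of a matrix is bounded in $S_p$, uniformly in the dimension.

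\begin{lemma}\label{lem:mac}
Let $A$ be a compact self-adjoint operator and $D\in S_p$, $1<p<\infty$. If $A+D$ has spectral radius at most $\theta$, then the $m$-th largest eigenvalue of $A$ is at most $\theta+C_pm^{-1/p}\|D\|_{S_p}$.
\end{lemma}

\begin{proof}
For matrices, choose an orthonormal basis in which $A+D$ is upper triangular. Then $\mathcal TA=-\mathcal TD$, so that
\[
A=\operatorname{Re}\operatorname{diag}(A+D)-\big(\mathcal TD+(\mathcal TD)^*+\operatorname{Re}\operatorname{diag}D\big).
\]
The first term is at most $\theta$ and the second has $S_p$-norm at most $C_p\|D\|_{S_p}$. The min-max principle gives the claim. In general, compress both operators to an increasing sequence of finite-dimensional subspaces. The compressions converge in norm, and the spectral radius is upper semicontinuous.
\end{proof}

\begin{lemma}\label{lem:first}
As $\eps\to0$, we have $\Lambda\to0$, uniformly over stable stationary solutions.
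\end{lemma}

\begin{proof}
Suppose that $\lambda_1\ge c>0$ along a sequence. Fix a large number $z$ and put $R=(z-\Lin)^{-1}$, $Y=(z-L)^{-1}$. If $(\varphi,\psi)=RF$, then $\varphi=Y(F_1-b\psi)$, and the energy estimate for $\psi$ gives
\begin{equation}\label{psi0}
\|\psi\|_{H^1}\le C\big(\|aYF_1\|_{-1}+\|F_2\|\big).
\end{equation}
Thus $R=A+D$ with $AF=(YF_1,0)$ and $DF=(-Yb\psi,\psi)$. The embedding $H^1\subset L^2$ belongs to $S_{N+1}$, so $\|D\|_{S_{N+1}}\le C$. By stability, the spectral radius of $R$ is at most $1/z$.

Choose $\delta>0$, independent of $\eps$, such that $\xi_1:=(z-\lambda_1)^{-1}\ge1/z+4\delta$. By Lemma~\ref{lem:mac}, the number of eigenvalues of $A$ above $1/z+\delta$ is bounded. Hence $R=R_1+K$, where $\|R_1\|\le1/z+2\delta$ and $K$ has bounded rank and norm. On the set $|\xi|>1/z+3\delta$, the function $\det(I-(\xi-R_1)^{-1}K)$ is holomorphic, uniformly bounded, free of zeros, and equal to $1$ at infinity. By the Harnack inequality for the logarithm of its modulus, it is bounded away from zero at $\xi_1$. Therefore $\|(\xi_1-R)^{-1}\|\le C$.

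Now take $\varphi$ from \eqref{ims} with $r=\sqrt\eps$. By the spectral theorem, $\|Y\varphi-\xi_1\varphi\|\to0$. By \eqref{small} and \eqref{psi0}, $D(\varphi,0)\to0$. So $(\xi_1-R)(\varphi,0)\to0$, a contradiction.
\end{proof}

From now on, $(U,V)$ is stable and $\eps$ is small, so $\Lambda$ is small. We write $X\lesssim X'$ if $X\le C_\eta\Lambda^{-\eta}X'$ for every $\eta>0$, and we put
\[
\lambda=2\Lambda,\qquad Q(\varphi)=\la(\lambda-L)\varphi,\varphi\ra.
\]
Since $\lambda-\lambda_1\ge\Lambda$, we have
\begin{equation}\label{Q}
Q(\varphi)\ge\Lambda\|\varphi\|^2+\eps^2\int_\Omega\Phi^2\Big|\nabla\frac{\varphi}{\Phi}\Big|^2,\qquad \eps^2\|\nabla\varphi\|^2\le C\Lambda^{-1}Q(\varphi).
\end{equation}

\section{Transition layers}\label{sec:layers}

\subsection{Basic estimates}
Let $s=\min_\pm|U-h_\pm(V)|$ and $\varrho=\eps|\nabla U|$. Fix $s_0,\omega>0$ such that $f_u\le-\omega$ within distance $2s_0$ of $h_\pm(v)$, for all $v\in I$. We define
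\[
\Sigma=\{s\ge s_0\},\quad d=\dist(\cdot,\Sigma),\quad \ell=\eps\log^2\Lambda,\quad\Sigma_j=\{x\in\Omega:d(x)\le j\ell\},
\]
with $d=\infty$ if $\Sigma$ is empty. By the Gaussian bounds for the Neumann heat kernel, the positive symmetric kernel of $G=(\omega-\eps^2\Delta_\nu)^{-1}$ satisfies
\begin{equation}\label{green}
\int_{|x-y|>t}G(x,y)\,dy\le Ce^{-ct/\eps}.
\end{equation}
For $t=\ell$, the right-hand side is smaller than any fixed power of $\Lambda$.

\begin{lemma}\label{lem:basic}
We have $h_-(V)-C\eps^2\le U\le h_+(V)+C\eps^2$, as well as
\[
\varrho\le C(s+\eps),\qquad s\le C(e^{-cd/\eps}+\eps^2).
\]
Moreover, there is $R>0$ such that $\sup_{B_{R\eps}(x)}\varrho\ge c$ for every $x\in\Sigma$.
\end{lemma}

\begin{proof}
The function $y=U-h_+(V)$ satisfies the Neumann condition and $\eps^2\Delta y=-f(U,V)+O(\eps^2)$. Since $f\le-cy$ where $y>0$, the maximum principle gives $y\le C\eps^2$. The positive function $y_1=2C\eps^2-y$ then satisfies $|\eps^2\Delta y_1|\le Cy_1$. By the Harnack inequality and the gradient estimate, $\eps|\nabla y_1|\le Cy_1$. The same reasoning for $h_-$ completes the proof of the first two claims.

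Outside $\Sigma$, we have $-\eps^2\Delta s+\omega s\le C\eps^2$ in the weak sense. Comparison with $C\eps^2+CG1_{\{d<\eps\}}$ and \eqref{green} give the bound for $s$.

If the last claim fails along a sequence with $\Lambda\to0$, the dilations of $U$ around points of $\Sigma$ converge locally in $C^2$ to a constant. This constant is a zero of some $f(\cdot,v)$, so it equals $h_0(v)$. Then $f_u\ge c$ on balls of radius much larger than $\eps$, and $\lambda_1\ge c/2$, a contradiction.
\end{proof}

The following matrix field vanishes when $\nabla U/\Phi$ is constant, as it is for a single planar layer:
\[
\cE_{ij}=\eps^2\Phi\,\partial_j\Big(\frac{\partial_iU}{\Phi}\Big)=\eps^2\big(\partial_{ij}U-\partial_iU\,\partial_j\log\Phi\big).
\]
We measure its size by $E(x)=\Lambda+\ell+\sup_{B_{3\ell}(x)}|\cE|$, which is bounded by \eqref{ell}.

\begin{lemma}\label{lem:SZ}
For every real $\psi\in H^1(\Omega)$,
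\begin{align}
Q(\varrho\psi)+\|\cE\psi\|^2&\le C\int_\Omega\big(\Lambda\varrho\,\psi^2+\eps^2\varrho^2|\nabla\psi|^2\big),\label{SZ}\\
\int_{\Sigma_1}E^2\psi^2&\lesssim\int_{\Sigma_6}\big(\Lambda\psi^2+\eps^2|\nabla\psi|^2\big),\label{Eb}\\
\int_{\Sigma_6}\psi^2&\lesssim\int_\Omega\big(\varrho\,\psi^2+\eps^2|\nabla\psi|^2\big).\label{poin}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the first equation, we obtain
\begin{equation}\label{diff}
\eps^2\Delta\partial_iU+f_u\,\partial_iU=b\,\partial_iV.
\end{equation}
Put $X_i=\eps\psi\,\partial_iU$. An integration by parts gives
\[
\sum_iQ(X_i)=\int_\Omega\big(\lambda\varrho^2-\eps^2b\nabla U\cdot\nabla V\big)\psi^2+\eps^2\int_\Omega\varrho^2|\nabla\psi|^2+\frac{\eps^2}2\int_{\partial\Omega}\psi^2\partial_\nu\varrho^2 .
\]
By the Neumann condition, $|\partial_\nu\varrho^2|\le C\varrho^2$. We apply the $W^{1,1}$ trace inequality to $\varrho^2\psi^2$ and use $\varrho+\eps|\nabla\varrho|\le C$ and $\eps\le\Lambda$. It follows that $\sum_iQ(X_i)$ is bounded by the right-hand side of \eqref{SZ}. Now $Q(\varrho\psi)=Q(|X|)\le\sum_iQ(X_i)$, and
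\[
\eps\Phi\,\partial_j(X_i/\Phi)=\psi\,\cE_{ij}+\eps^2\partial_iU\,\partial_j\psi.
\]
Together with \eqref{Q}, this proves \eqref{SZ}.

Let $\{x_k\}$ be a maximal $\ell$-separated subset of $\Sigma$. For $B=B_{j\ell}(x_k)$ with $j\le7$, and for a weight $0\le m\le C$, the Poincar\'e inequality gives
\begin{equation}\label{wp}
\frac1{|B|}\int_Bm\ \int_B\psi^2\le C\int_Bm\,\psi^2+C\ell^2\int_B|\nabla\psi|^2.
\end{equation}
For $m=\varrho$, the mean of $m$ is at least $c(\eps/\ell)^N$ by Lemma~\ref{lem:basic}. Summing over $k$, with $j=7$, we get \eqref{poin}.

Next let $j=5$. Since $|D^n\cE|\le C_n\eps^{-n}$ for every $n$, interpolation gives, for $0<\delta<1$,
\[
\sup_B|\cE|\le C_n\big((\delta\eps)^{-N/2}\|\cE\|_{L^2(B)}+\delta^n\big).
\]
Take $\delta=\Lambda^{1/n}$ with large $n$. Then $E^2\lesssim\Lambda^2+|B|^{-1}\int_B|\cE|^2$ on $B_{2\ell}(x_k)$, and these balls cover $\Sigma_1$. By \eqref{wp} with $m=|\cE|^2$, it remains to estimate $\int_{\Sigma_5}|\cE|^2\psi^2$. For this we apply \eqref{SZ} to $\chi\psi$, where $\chi=1$ on $\Sigma_5$, $\chi=0$ outside $\Sigma_6$ and $|\nabla\chi|\le1/\ell$. On the support of $\nabla\chi$ we have $\varrho\le C\Lambda$, so \eqref{Eb} follows.
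\end{proof}

\subsection{Profile of the layers}
Define $P\ge0$ on $[h_-^*,h_+^*]$ by $P(u)^2=2\int_u^{h_+^*}f(t,v^*)\,dt$. This function is smooth, positive in the interior, has simple zeros at both ends, and $PP'=-f(\cdot,v^*)$. Let $\tU(x)$ be the image of $U(x)$ under the increasing affine map of $[h_-(V(x))-\Lambda,\,h_+(V(x))+\Lambda]$ onto $[h_-^*,h_+^*]$. Then $\partial_\nu\tU=0$, and Lemma~\ref{lem:basic} gives, on $\Omega$,
\begin{equation}\label{tU}
c(s+\Lambda)\le P(\tU)\le C(s+\Lambda),\qquad\eps|\nabla\tU|\le CP(\tU),\qquad\eps^2|\Delta\tU|\le C.
\end{equation}

\begin{lemma}\label{lem:profile}
On $\Sigma_1$, we have $|V-v^*|+|\tU-U|\le CE$ and
\[
\big|\eps^2|\nabla\tU|^2-P(\tU)^2\big|\le CE\,P(\tU),\qquad\big|\eps^2\Delta\tU-(PP')(\tU)\big|\le CE.
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sigma_1$ and write $E=E(x)$, $v_0=V(x)$, $f_0=f(\cdot,v_0)$. By \eqref{tU}, we may assume that $E$ is smaller than a fixed constant. Let $H=\frac12\varrho^2+\int_{u_0}^Uf_0$. On $B_{3\ell}(x)$, we have $\eps^2\Delta U+f_0(U)=O(E)$ and $\eps^2\partial_{ij}U=\eps^2\partial_iU\,\partial_j\log\Phi+O(E)$. The terms with $\Phi$ cancel in $D^2U\,\nabla U-\Delta U\,\nabla U$. Hence
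\begin{equation}\label{three}
|f_0(U)|+\eps|\nabla\varrho|\le C(\varrho+E),\qquad|\nabla H|\le CE|\nabla U|.
\end{equation}

Starting at a point $y\in\overline\Omega$ with $|y-x|\le\ell$, follow the gradient line of $U$, upwards or downwards, as long as $\varrho>E$. By the Neumann condition, it stays in $\overline\Omega$. Its length is at most
\[
\eps\int\frac{|dU|}{\varrho}\le C\eps\int_{u_0}^{u_1}\frac{du}{|f_0(u)|+E}\le C\eps|\log\Lambda|\le\ell.
\]
So it ends at a point $y'$ with $\varrho(y')\le E$. By \eqref{three}, $U(y')$ is within $CE$ of a zero of $f_0$. This zero is not $h_0(v_0)$. Otherwise $y'\in\Sigma$, while \eqref{three} and the Gr\"onwall inequality give $\varrho\le CE$ on $B_{R\eps}(y')$, contrary to Lemma~\ref{lem:basic}. Thus the zero is some $h\in\{h_-(v_0),h_+(v_0)\}$. Integrating the bound for $\nabla H$ along the line, we get
\begin{equation}\label{ham}
\varrho(y)^2=2\int_{U(y)}^hf_0+O\big(E\,|U(y)-h|+E^2\big).
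\end{equation}

If $y\in\Sigma$, the two directions give both values of $h$. Subtracting, we find $|J(v_0)|\le CE$. Hence $|v_0-v^*|\le CE$ and $|\tU(x)-U(x)|\le CE$. If $y=x$, the upward direction when $U(x)$ is nearer to $h_+(v_0)$, and the downward one otherwise, gives \eqref{ham} with $|U(x)-h|=s(x)$. The integral in \eqref{ham} equals $(U-h)^2$ times a smooth function of $(U,v_0)$. Therefore, at $x$,
\[
\varrho^2=P(\tU)^2+O\big(E(s+E)\big).
\]
Finally, $\eps\nabla\tU=(1+O(E))\eps\nabla U+O(\eps)$ and $\eps^2\Delta\tU=\eps^2\Delta U+O(E)$ at $x$. This proves the estimate for $\Delta\tU$, and also the one for $\nabla\tU$ if $E\le P(\tU)$. If $E>P(\tU)$, the latter follows from \eqref{tU}.
\end{proof}

The coefficients $a$ and $b$ are not proportional. The next lemma shows that they are nearly so, modulo the range of $L$. Define $\kappa>0$ by
\[
\int_{h_-^*}^{h_+^*}(g_u+\kappa f_v)(u,v^*)\,du=0.
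\]

\begin{lemma}\label{lem:corr}
There is a smooth function $\Xi$ on $\overline\Omega$, with $\partial_\nu\Xi=0$ and $|\Xi|+\eps|\nabla\Xi|\le C$, such that $\xi=a-\kappa b+L\Xi$ satisfies $|\xi|\lesssim E$ on $\Sigma_1$ and $|\xi|\lesssim1$ on $\Omega$.
\end{lemma}

\begin{proof}
Put
\[
M(u)=\int_{h_-^*}^u(g_u+\kappa f_v)(t,v^*)\,dt,\qquad Z(u)=-P(u)\int_{h_0(v^*)}^u\frac{M}{P^3}.
\]
Since $M$ vanishes at both $h_\pm^*$, we have $|Z|\le C$, $|Z'|\le C(1+|\log P|)$ and $|Z''|\le C/P$. Moreover,
\[
P^2Z''+PP'Z'+f_u(\cdot,v^*)Z=\big(P^3(Z/P)'\big)'=-M'.
\]
Let $\Xi=Z(\tU)$. Then $L\Xi=Z''\eps^2|\nabla\tU|^2+Z'\eps^2\Delta\tU+f_u(U,V)Z$, and the claims follow from \eqref{tU} and Lemma~\ref{lem:profile}.
\end{proof}

\section{Variational inequality}\label{sec:var}

\subsection{Symmetrisation}
Let $q=q_01_\Sigma$, with a constant $q_0$ so large that $f_u-q^2\le-\omega$ on $\Omega$. We split the resolvent of $L$ into a bounded part and a part carried by the layers:
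\[
Y=(\lambda-L)^{-1},\qquad Y_0=(\lambda-L+q^2)^{-1},\qquad Y_1=Y-Y_0=Yq^2Y_0.
\]
As quadratic forms, $0\le Y_1\le Y\le\Lambda^{-1}$ and $0\le Y_0\le\omega^{-1}$. The kernel of $Y_0$ lies between $0$ and that of $G$. For $z\in H^1(\Omega)^*$, let $[z]=\la Y_1z,z\ra^{1/2}$. Then
\begin{equation}\label{br}
[z]\le\Lambda^{-1/2}\|z\|,\qquad\|Y_1z\|\le\Lambda^{-1/2}[z],\qquad[z1_{\Omega\setminus\Sigma_1}]\le C\Lambda\|z\|,
\end{equation}
where the last bound follows from \eqref{green} and the formula $Y_1=Yq^2Y_0$.

For $\varphi\in H^1(\Omega)$, we put
\[
\tf=Y_1(\lambda-L)\varphi=\varphi-Y_0(\lambda-L)\varphi=Y_0q^2\varphi.
\]
The number $[(\lambda-L)\varphi]^2=\la q^2\varphi,\varphi-Y_0q^2\varphi\ra$ is at most $\|q\varphi\|^2$. It is also at most $Q(\varphi)$, because $Y_1\le Y$. Expanding $[z-(\lambda-L)\varphi]^2\ge0$ and using $Y_0\le Y$, we obtain
\begin{equation}\label{br2}
\begin{gathered}
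{}[(\lambda-L)\varphi]\le\|q\varphi\|,\qquad[z]^2\ge2\la z,\tf\ra-Q(\varphi),\\
\|\tf-\varphi\|^2\le\omega^{-1}Q(\varphi).
\end{gathered}
\end{equation}

If $\partial_\nu y=0$ and $|y|+\eps|\nabla y|\le C$, then the commutator $z_y=L(y\psi)-(Ly)\psi$ satisfies
\begin{equation}\label{comm}
|\la z_y,\varphi\ra|=\eps^2\Big|\int_\Omega(\varphi\nabla y-y\nabla\varphi)\cdot\nabla\psi\Big|\le C\eps\|\nabla\psi\|\big(\|\varphi\|+\eps\|\nabla\varphi\|\big).
\end{equation}
We measure the inhibitor in the norm $\cN(\psi)=\big(\|\psi\|_{H^1}^2+[b\psi]^2\big)^{1/2}$.

\begin{lemma}\label{lem:sym}
For all $\psi\in H^1(\Omega)$, we have $[(a-\kappa b)\psi]\lesssim\Lambda^{1/2}\cN(\psi)$.
\end{lemma}

\begin{proof}
Let $m^2=\int_\Omega\varrho\psi^2+\Lambda\|\psi\|_{H^1}^2$. By \eqref{SZ}, $Q(\varrho\psi)\le C\Lambda m^2$. Hence
\[
c\int_\Omega\varrho\psi^2\le\la b\psi,\varrho\psi\ra\le\la Yb\psi,b\psi\ra^{1/2}Q(\varrho\psi)^{1/2}\le C\cN(\psi)\Lambda^{1/2}m.
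\]
Thus $m\le C\Lambda^{1/2}\cN(\psi)$, and \eqref{poin} gives $\|\psi\|_{L^2(\Sigma_6)}\lesssim\Lambda^{1/2}\cN(\psi)$.

By Lemma~\ref{lem:corr},
\[
(a-\kappa b)\psi=\xi\psi-\lambda\Xi\psi+(\lambda-L)(\Xi\psi)+z_\Xi.
\]
We estimate the four terms. By \eqref{br} and \eqref{Eb},
\[
[\xi\psi]\lesssim\Lambda^{-1/2}\|E\psi\|_{L^2(\Sigma_1)}+\Lambda\|\psi\|\lesssim\|\psi\|_{L^2(\Sigma_6)}+\Lambda^{1/2}\|\psi\|_{H^1}.
\]
Next, $[\lambda\Xi\psi]\le C\Lambda^{1/2}\|\psi\|$ by \eqref{br}, and $[(\lambda-L)(\Xi\psi)]\le C\|\psi\|_{L^2(\Sigma)}$ by \eqref{br2}. Finally, by \eqref{comm} and \eqref{Q},
\[
[z_\Xi]\le\sup_\varphi\frac{|\la z_\Xi,\varphi\ra|}{Q(\varphi)^{1/2}}\le C\eps\Lambda^{-1/2}\|\nabla\psi\|\le C\Lambda^{1/2}\|\nabla\psi\|.\qedhere
\]
\end{proof}

The function $y=Y_0b$ satisfies $0\le y\le C$ and $\eps|\nabla y|\le C$. By \eqref{comm},
\begin{equation}\label{bulk}
\|Y_0(b\psi)-y\psi\|=\|Y_0z_y\|\le C\eps\|\nabla\psi\|.
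\end{equation}
We introduce the symmetric coercive form
\[
\mathcal G(\psi,\psi')=\int_\Omega\big(\gamma\nabla\psi\cdot\nabla\psi'+(\tau\lambda-g_v+ay)\psi\psi'\big).
\]

\begin{lemma}\label{lem:res}
For every real $F_1\in L^2(\Omega)$,
\[
\min_{\psi\in H^1}\big\{[F_1-b\psi]^2+\kappa^{-1}\mathcal G(\psi,\psi)\big\}\le\big(\lambda^{-1}+C_\eta\Lambda^{-1/2-\eta}\big)\|F_1\|^2.
\]
\end{lemma}

\begin{proof}
Let $R=(\lambda-\Lin)^{-1}$ and $(\varphi,\psi)=RF$. Then $\varphi=Y(F_1-b\psi)$ and
\[
\cS(\psi,\psi')=\la YF_1,a\psi'\ra+\tau\la F_2,\psi'\ra\qquad\text{for all }\psi'\in H^1(\Omega),
\]
where $\cS(\psi,\psi')=\mathcal G(\psi,\psi')+\la Yb\psi-y\psi,a\psi'\ra$. We compare $\cS$ with the symmetric form
\[
\cS_0(\psi,\psi')=\mathcal G(\psi,\psi')+\kappa\la Y_1b\psi,b\psi'\ra,
\]
for which $\cS_0(\psi,\psi)$ is comparable to $\cN(\psi)^2$. By \eqref{bulk} and Lemma~\ref{lem:sym},
\[
|(\cS-\cS_0)(\psi,\psi')|\lesssim\Lambda^{1/2}\cN(\psi)\cN(\psi').
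\]
In particular, $\cS$ is coercive with respect to $\cN$.

Let $\psi_0$ solve $\cS_0(\psi_0,\psi')=\kappa\la Y_1F_1,b\psi'\ra$ for all $\psi'$. This is the minimiser in the statement, and $\cN(\psi_0)\le C\Lambda^{-1/2}\|F\|$ by \eqref{br}. We have
\begin{multline*}
\cS(\psi-\psi_0,\psi')=(\cS_0-\cS)(\psi_0,\psi')+\la Y_1F_1,(a-\kappa b)\psi'\ra\\
+\la Y_0F_1,a\psi'\ra+\tau\la F_2,\psi'\ra.
\end{multline*}
Each term on the right is $\lesssim\|F\|\cN(\psi')$ in modulus. Hence $\cN(\psi-\psi_0)\lesssim\|F\|$ and $\cN(\psi)\le C\Lambda^{-1/2}\|F\|$.

We write $R=A+D$, where
\[
AF=(YF_1-Y_1b\psi_0,\ 0),\qquad DF=\big(-Y_0b\psi-Y_1b(\psi-\psi_0),\ \psi\big).
\]
The operator $A$ is compact and self-adjoint, and $\la AF,F\ra$ equals $\la Y_0F_1,F_1\ra$ plus the minimum in the statement. By \eqref{br}, $\|D\|\lesssim\Lambda^{-1/2}$. Moreover, $D$ factors through $(\psi,\psi_0)\in H^1(\Omega)^2$, so $\|D\|_{S_{N+1}}\le C\Lambda^{-3/2}$. Interpolating, we get $\|D\|_{S_p}\le C_\eta\Lambda^{-1/2-\eta}$ for a large $p=p(\eta)$. By stability, the spectral radius of $R$ is at most $1/\lambda$. Lemma~\ref{lem:mac} with $m=1$ completes the proof.
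\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $\varphi$ be supported in a ball of radius $r\in[\ell,1]$, with $\|\varphi\|=1$. We claim that
\begin{equation}\label{gen}
\la L\varphi,\varphi\ra\le C\|b\varphi\|_{-1}^2+C_\eta\big(\Lambda^{3/2-\eta}+r^{2-\eta}\Lambda\big).
\end{equation}
We may assume that $\la L\varphi,\varphi\ra\ge0$. Then $Q(\varphi)\le\lambda$, and $\|\tf-\varphi\|\le C\Lambda^{1/2}$ by \eqref{br2}.

Let $1/t$ be the constant in Lemma~\ref{lem:res}, so that $\lambda\ge t\ge\lambda-C_\eta\Lambda^{3/2-\eta}$. By \eqref{br2}, the minimum in that lemma is at least
\[
2\la F_1,\tf\ra-Q(\varphi)-C\|b\tf\|_{-1}^2.
\]
Choosing $F_1=t\tf$, we obtain $t\|\tf\|^2\le Q(\varphi)+C\|b\tf\|_{-1}^2$. Since $\|\tf\|^2\ge1-C\Lambda^{1/2}$, this means that
\[
\la L\varphi,\varphi\ra\le C\|b\tf\|_{-1}^2+C_\eta\Lambda^{3/2-\eta}.
\]
By \eqref{green}, the norm of $\tf=Y_0q^2\varphi$ outside the concentric ball of radius $2r$ is at most $C\Lambda$. Hence \eqref{small} gives $\|b(\tf-\varphi)\|_{-1}\le C_\eta r^{1-\eta}\Lambda^{1/2}+C\Lambda$, and \eqref{gen} follows.

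Suppose now that $\Lambda=\lambda_1>\eps$. Take $\varphi$ from \eqref{ims} with $r=C\eps\Lambda^{-1/2}\ge\ell$, so that $\la L\varphi,\varphi\ra\ge\Lambda/2$. By \eqref{gen} and \eqref{small},
\[
\Lambda\le C_\eta\big(r^{2-\eta}+\Lambda^{3/2-\eta}\big).
\]
As $\Lambda$ is small, the last term can be absorbed. Therefore, in all cases,
\begin{equation}\label{Lam}
\Lambda\le C_\eta\eps^{1-\eta}.
\end{equation}
Inequality \eqref{gen} with $r=\eps^{1/4}$ now gives \eqref{var}.
\end{proof}

\section{Limit of stable stationary solutions}\label{sec:limit}

\subsection{Location and volume of the layers}

\begin{lemma}\label{lem:loc}
We have $|V-v^*|\le C_\eta\eps^{1/2-\eta}$ on $\Sigma$. Moreover, $s\to0$ in measure as $\eps\to0$.
\end{lemma}

\begin{proof}
For $x_0\in\Sigma$, let $\psi=e^{-|x-x_0|/\sqrt\eps}$. This function varies by a bounded factor on balls of radius $7\ell$. So Lemma~\ref{lem:profile}, \eqref{Eb} and \eqref{Lam} give
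\[
\int_{\Sigma_1}|V-v^*|^2\psi^2\lesssim\eps\int_{\Sigma_6}\psi^2\le C\eps\int_{\Sigma_1}\psi^2.
\]
The last integral is at least $c\eps^N$. Hence at least half of it comes from the ball of radius $\sqrt\eps\log^2\eps$ around $x_0$. That ball therefore contains a point where $|V-v^*|\lesssim\sqrt\eps$. Since $V$ is uniformly Lipschitz, the first claim follows.

Let $\mu$ be a weak limit of the images of the Lebesgue measure under $\tU$, and let $\beta\in C_c^\infty(h_-^*,h_+^*)$. We have
\[
\int_\Omega\big(\beta'(\tU)\eps^2|\nabla\tU|^2+\beta(\tU)\eps^2\Delta\tU\big)=0.
\]
For small $\eps$, the integrand is supported in $\Sigma_1$, and $\int_{\Sigma_1}E\to0$ by \eqref{Eb}. By Lemma~\ref{lem:profile}, $\int(P\beta)'P\,d\mu=0$. Thus $P\mu$ is a multiple of the Lebesgue measure on $(h_-^*,h_+^*)$. Since $1/P$ is not integrable, this multiple is zero. So $\mu$ is carried by the endpoints, and \eqref{tU} gives the second claim.
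\end{proof}

\subsection{Consequences of the variational inequality}
Put
\[
\cB(u,v)=-\int_{h_-(v)}^uf_v(t,v)\,dt,\qquad W=\cB(U,V).
\]
Then $W$ is bounded and
\begin{equation}\label{W}
b\nabla U=\nabla W-\cB_v(U,V)\nabla V.
\end{equation}

In the first lemma, we bend the layers in a transversal direction, with wavelength $\eps^{1/3}$.

\begin{lemma}\label{lem:bend}
Let $\cO\subseteq\Omega$ be open, $\chi\in C_c^\infty(\cO)$ with $0\le\chi\le1$, and $0<\theta\le1$. Then, as $\eps\to0$,
\[
\int_\Omega b\,\nabla U\cdot\nabla V\,\chi^2\le C\theta|\cO|+\frac C\theta\,\eps^{1/3}\int_\cO|\nabla U|+o(1),
\]
where $C$ does not depend on $\cO$, $\chi$ or $\theta$.
\end{lemma}

\begin{proof}
Let $T=\int_\cO|\nabla U|$ and $K=\eps^{-1/3}$, and let $\{\zeta_k\}$ be a partition at scale $r=\eps^{1/4}$. For each $i$, choose an index $j\ne i$. For $p\in[K,2K]$, apply \eqref{var} to the real and imaginary parts of
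\[
\varphi_{ik}=\partial_iU\,\chi\zeta_k\,e^{\mathrm ipx_j}.
\]
By \eqref{diff},
\[
\sum_{i,k}\la L\varphi_{ik},\varphi_{ik}\ra=\int_\Omega b\,\nabla U\cdot\nabla V\chi^2-\eps^2\int_\Omega|\nabla U|^2\Big(p^2\chi^2+\sum_k|\nabla(\chi\zeta_k)|^2\Big).
\]
Since $|\nabla U|\le C/\eps$, the last term is at most $C\eps^{1/3}T$. The same bound holds for $\eps^{3/2-\eta}\sum\|\varphi_{ik}\|^2$. It remains to estimate the mean of $\sum\|b\varphi_{ik}\|_{-1}^2$ over $p$.

By \eqref{W}, $b\,\partial_iU\chi\zeta_k=\partial_iW_k+z_{ik}$, where $W_k=W\chi\zeta_k$ and $|z_{ik}|\le C/r$. We use the Fourier transform and the bound $\|\cdot\|_{-1}\le C\|\cdot\|_{H^{-1}(\R^N)}$, which follows from the extension theorem. The mean of $\|b\varphi_{ik}\|_{-1}^2$ is then at most
\[
C\int_{\R^N}m(\xi)\big(\xi_i^2|\widehat W_k|^2+|\widehat z_{ik}|^2\big)\,d\xi,
\]
where
\[
m(\xi)=\frac1K\int_K^{2K}\frac{dp}{1+\xi_i^2+(\xi_j+p)^2}\le\min\Big\{\frac1{1+\xi_i^2},\ \frac{\pi}{K(1+\xi_i^2)^{1/2}}\Big\}.
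\]

As $z_{ik}$ is supported in a ball of radius $r$, the integral of $|\widehat z_{ik}|^2$ over each hyperplane $\xi_i=\mathrm{const}$ is at most $Cr\|z_{ik}\|^2$. Hence
\[
\sum_k\int m|\widehat z_{ik}|^2\le CK^{-1}r|\log r|\sum_k\|z_{ik}\|^2\le C\eps^{1/12}|\log\eps|.
\]

Next, $m\xi_i^2\le\theta+\min(1,\delta^2\xi_i^2)$ with $\delta=\pi/(K\theta)$. By the Plancherel identity,
\[
\int\min(1,\delta^2\xi_i^2)|\widehat W_k|^2\le C\sup_{|h|\le\delta}\|W_k(\cdot+h)-W_k\|_{L^2(\R^N)}^2\le C\delta\|\nabla W_k\|_{L^1}.
\]
Finally, $\sum_k\|W_k\|^2\le C|\cO|$ and $\sum_k\|\nabla W_k\|_{L^1}\le C(T+1/r)$. Since $\delta/r\to0$, the lemma follows.
\end{proof}

The second lemma shows that layers cannot pile up where the inhibitor has a slope. We move layers of opposite orientations by slightly different amounts.

\begin{lemma}\label{lem:stack}
Let $\cO\Subset\Omega$ be a ball and $n$ a unit vector such that $\partial_nV\ge c_0>0$ on $\cO$, for a sequence $\eps\to0$. Then $\int_{\cO'}|\partial_nU|\le C\eps^{-1/4-\eta}$ for every $\cO'\Subset\cO$, where $C$ depends on $\cO$, $\cO'$, $c_0$ and $\eta$.
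\end{lemma}

\begin{proof}
Let $w=\partial_nU=w_+-w_-$, where $w_\pm\ge0$ are the positive and negative parts. Fix $\chi\in C_c^\infty(\cO)$ and put $M=\int|w|\chi^2$, $M'=\int_{\operatorname{supp}\chi}|w|$. Let $t=\eps^{1/4}$, let $\{\zeta_k\}$ be a partition at scale $r=\eps^{1/3}$, and define
\[
\varphi_k=(w+t|w|)\chi\zeta_k=\big((1+t)w_+-(1-t)w_-\big)\chi\zeta_k.
\]
Testing \eqref{diff} with $w_\pm\chi^2\zeta_k^2$, we obtain
\[
\sum_k\la L\varphi_k,\varphi_k\ra\ge\int_\Omega b\,\partial_nV\big((1+t^2)w+2t|w|\big)\chi^2-C\eps r^{-2}M'.
\]
By \eqref{W}, an integration by parts and \eqref{ell}, the integral $\int b\,\partial_nV\,w\chi^2$ is bounded. Therefore
\begin{equation}\label{gain}
\sum_k\la L\varphi_k,\varphi_k\ra\ge ctM-C-C\eps^{1/3}M'.
\end{equation}

We turn to the right-hand side of \eqref{var}. By \eqref{W} and \eqref{small}, $\|bw\chi\zeta_k\|_{-1}^2\le Cr^{N-\eta}$. By Lemmas~\ref{lem:loc} and~\ref{lem:basic}, $|w|\le C$ outside the set $\Gamma=\{|V-v^*|\le h\}$, where $h=\eps^{1/2-\eta}$. In $\cO$, each line parallel to $n$ meets $\Gamma$ in an interval of length at most $Ch$. The one-dimensional Sobolev inequality on these lines and \eqref{small} give
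\[
\int_{\Gamma\cap B_r}\psi^2\le Ch\big(r^{-1}\|\psi\|^2_{L^2(B_{2r})}+r\|\nabla\psi\|^2\big)\le Chr^{1-\eta}\|\psi\|_{H^1}^2
\]
for balls $B_r$ meeting $\operatorname{supp}\chi$. By duality,
\[
\big\|b|w|\chi\zeta_k\big\|_{-1}^2\le Chr^{1-\eta}\|w\chi\zeta_k\|^2+Cr^N.
\]
Since $\sum_k\|w\chi\zeta_k\|^2\le CM/\eps$, inequalities \eqref{var} and \eqref{gain} yield
\[
ctM\le C\eps^{-\eta}+C\eps^{1/3}M'+C\big(t^2\eps^{-1/6-\eta}+\eps^{1/2-\eta}\big)M.
\]
The coefficient of $M$ on the right is $o(t)$. Hence $M\le C\eps^{-1/4-\eta}+C\eps^{1/12}M'$. Starting from $M'\le C/\eps$, we apply this inequality nine times with nested cut-off functions.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limits in (i) and (ii) are explicit, so we may pass to subsequences. By \eqref{ell}, we may assume that $V\to V_0$ in $C^1(\overline\Omega)$ and weakly in every $W^{2,p}(\Omega)$. Then $g(U,V)\rightharpoonup\bar g:=-\gamma\Delta V_0$. By Lemmas~\ref{lem:loc} and~\ref{lem:basic}, we may also assume that, on each component of $\{V_0\ne v^*\}$, the functions $U$ converge locally uniformly either to $h_+(V_0)$ or to $h_-(V_0)$. There $\bar g=G_\pm(V_0)$, where $G_\pm(v)=g(h_\pm(v),v)$. By Assumption~\ref{A2}, $h_\pm'<0$, so the functions $G_\pm$ are decreasing, and $G_-<G_+$.

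\emph{Step 1. Orientation of jumps.} Let $x_0\in\Omega$, with $V_0(x_0)=v^*$ and $\nabla V_0(x_0)\ne0$. Near $x_0$, the level set $\{V_0=v^*\}$ is a $C^1$ hypersurface. We claim that the limit of $U$ cannot be $h_-(V_0)$ on the side $V_0<v^*$ and $h_+(V_0)$ on the side $V_0>v^*$.

Lemma~\ref{lem:stack}, applied to $N$ independent directions, shows that $\eps^{1/3}\int_\cO|\nabla U|\to0$ for a small ball $\cO$ around $x_0$. By Lemma~\ref{lem:bend} with $\theta\to0$,
\begin{equation}\label{sign}
\limsup_{\eps\to0}\int_\Omega b\,\nabla U\cdot\nabla V\chi^2\le0\qquad\text{for all }\chi\in C_c^\infty(\cO).
\end{equation}
On the other hand, by \eqref{W},
\begin{equation}\label{id}
\int_\Omega b\,\nabla U\cdot\nabla V\chi^2=\int_\Omega\big(\gamma^{-1}Wg-\cB_v|\nabla V|^2\big)\chi^2-\int_\Omega W\nabla V\cdot\nabla\chi^2.
\end{equation}
Let $\chi$ be a standard cut-off function of $B_\delta(x_0)$. In the configuration we wish to exclude, $W$ tends to $0$ on the lower side and to $\cB_++O(\delta)$ on the upper side, where $\cB_+=-J'(v^*)>0$. By the divergence theorem, the lower limit of \eqref{id} is at least
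\[
\cB_+\int_{\{V_0=v^*\}}|\nabla V_0|\chi^2\,d\mathcal H^{N-1}-C\delta^N\ge c\delta^{N-1}-C\delta^N.
\]
For small $\delta$, this contradicts \eqref{sign}.

\emph{Step 2. The function $V_0$ is constant.} Let $\mathcal U=\{x\in\Omega:\nabla V_0(x)\ne0\}$. By Step 1, near every point of $\mathcal U$ the function $\bar g$ is a non-increasing function of $V_0$. Approximating this function by smooth ones, we get $\int\bar g\operatorname{div}(\zeta\nabla V_0)\ge0$, that is,
\[
\gamma^{-1}\int_\Omega\bar g^2\zeta\le\int_\Omega\bar g\,\nabla V_0\cdot\nabla\zeta,
\]
for all $0\le\zeta\in H^1$ with compact support in $\mathcal U$. Let $\Theta$ be a smooth non-decreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and take
\[
\zeta=\Theta\big(|\nabla V_0|/\delta\big)\,\Theta\big(\dist(\cdot,\partial\Omega)/\delta\big).
\]
Since $V_0\in C^{1,1/2}(\overline\Omega)$ and $\partial_\nu V_0=0$, the right-hand side is at most
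\[
C\int_{\{0<|\nabla V_0|\le2\delta\}}|D^2V_0|+C\delta^{1/2},
\]
which tends to $0$ with $\delta$. Thus $\Delta V_0=0$ almost everywhere in $\mathcal U$. The same holds almost everywhere on $\{\nabla V_0=0\}$, as for any function in $W^{2,p}$. By the Neumann condition, $V_0$ is constant and $\bar g=0$.

\emph{Step 3. The constant equals $v^*$.} Otherwise $\Sigma$ is empty for small $\eps$, by Lemma~\ref{lem:loc}. Then $U$ converges uniformly to a constant $\bar u\in\{h_-(V_0),h_+(V_0)\}$, and $f=g=0$ at $(\bar u,V_0)$. The differences $\varphi=U-\bar u$ and $\psi=V-V_0$ solve a linear system whose coefficients converge uniformly to the values $\bar f_u,\bar f_v,\bar g_u,\bar g_v$ at $(\bar u,V_0)$. Multiply its equations by $\bar g_u\varphi$ and $-\bar f_v\psi$, add them and integrate. The mixed terms cancel in the limit, and
\[
|\bar f_u|\bar g_u\|\varphi\|^2+\bar f_v\bar g_v\|\psi\|^2\le o(1)\big(\|\varphi\|^2+\|\psi\|^2\big).
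\]
Hence the solution is constant for small $\eps$, contrary to our assumption. This proves (i).

\emph{Step 4. Mixing and area.} Let $\bar\vartheta(x)\in[0,1]$ be a weak-$*$ limit of the indicator functions of $\{U>h_0(V)\}$. By Lemma~\ref{lem:loc} and (i),
\[
\Psi(U)\rightharpoonup\bar\vartheta\,\Psi(h_+^*)+(1-\bar\vartheta)\,\Psi(h_-^*).
\]
The equality $\bar g=0$ gives $\bar\vartheta g_++(1-\bar\vartheta)g_-=0$. Thus $g_-\le0\le g_+$ and $\bar\vartheta=\vartheta$, which proves (ii).

By (i) and (ii), the right-hand side of \eqref{id} converges to $c_1\int\chi^2$, where $c_1=\gamma^{-1}\vartheta\,\cB_+g_+$. If $g_-<0<g_+$, then $c_1>0$. Letting $\chi$ increase to $1_\cO$ in Lemma~\ref{lem:bend}, we obtain
\[
c_1|\cO|\le C\theta|\cO|+\frac C\theta\liminf_{\eps\to0}\eps^{1/3}\int_\cO|\nabla U|.
\]
A small fixed $\theta$ gives (iii).
\end{proof}

\section{Example}\label{sec:ex}

\subsection{Model example}
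We add a small diffusion to the FitzHugh-Nagumo model of \cite[Sec.~7]{CMKS}, that is, we consider \eqref{sys} with
\begin{equation}\label{FHN}
f=u(1-u)(u-\beta)-v,\qquad g=\sigma u-\delta v-\rho,\qquad\sigma,\delta>0.
\end{equation}
With $u_c=(1+\beta)/3$ and $p=(1-\beta+\beta^2)/3$, we have
\[
f=p(u-u_c)-(u-u_c)^3-(v-v^*),\qquad h_\pm^*=u_c\pm\sqrt p,
\]
where $v^*=u_c(1-u_c)(u_c-\beta)$. Put $m=(\delta v^*+\rho)/\sigma$, so that $g_\pm=\sigma(h_\pm^*-m)$. By the maximum principle, every time-independent solution satisfies
\[
\|U-u_c\|_\infty^3-p\|U-u_c\|_\infty\le\|V-v^*\|_\infty\le\frac\sigma\delta\|U-m\|_\infty.
\]
We fix $m$ and assume that $\sigma/\delta$ is small. Then the system has three constant solutions, as in \cite{CMKS}, and \emph{all} time-independent solutions take values in a rectangle satisfying Assumptions~\ref{A1} and~\ref{A2}. The same is true if $\sigma(u-m)$ is replaced by $\sigma k(u)$, with a smooth function $k$ of at most linear growth and with $k'>0$. Such a system is not of skew-gradient type unless $k$ is affine on the relevant interval.

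\subsection{Stable stationary solutions}
By Corollary~\ref{cor:main}, none of the stable discontinuous solutions constructed for \eqref{FHN} in \cite{CMKS} is a limit of stable solutions when $N\ge2$. If $m\notin[h_-^*,h_+^*]$, then no non-constant stable solution exists for small $\eps$. If $h_-^*<m<h_+^*$, then every family of non-constant stable solutions fills $\Omega$ with a mixture of the two phases, in which $U$ has mean value $m$ in the limit.

In the last case such solutions exist, and the exponent in Theorem~\ref{thm:main} is attained. This is essentially known from \cite{Osh,Cho}; we include the short argument.

\begin{prop}
Let $h_-^*<m<h_+^*$ and $\tau\sigma<\delta^2$. For small $\eps$, problem \eqref{sys} with the nonlinearities \eqref{FHN} has a non-constant stable stationary solution with $\int_\Omega|\nabla U|\le C\eps^{-1/3}$.
\end{prop}

\begin{proof}
Let $A=\delta-\gamma\Delta_\nu$ and $w(u)=\frac14(u-h_-^*)^2(u-h_+^*)^2$. Let $U$ minimise
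\[
\int_\Omega\Big(\frac{\eps^2}2|\nabla u|^2+w(u)\Big)+\frac\sigma2\la A^{-1}(u-m),u-m\ra,
\]
and put $V=v^*+\sigma A^{-1}(U-m)$. By elliptic regularity, $(U,V)$ is a stationary solution, and by minimality $L\le\sigma A^{-1}$. Stripes with mean $m$, period $r=\eps^{1/3}$ and transitions of width $\eps$ have energy at most $C(\eps/r+r^2)=C\eps^{2/3}$. Constants have energy at least $c$, so $U$ is not constant.

Suppose that $\mu$ is an eigenvalue of $\Lin$ with $\operatorname{Re}\mu>0$. Then $L\varphi-\sigma(\tau\mu+A)^{-1}\varphi=\mu\varphi$ for some $\varphi$ with $\|\varphi\|=1$. Take the product with $\varphi$. Its imaginary part gives $|\operatorname{Im}\mu|\le\tau\sigma\delta^{-2}|\operatorname{Im}\mu|$, so $\mu$ is real. Then
\[
\mu\le\sigma\big\la\big(A^{-1}-(\tau\mu+A)^{-1}\big)\varphi,\varphi\big\ra\le\tau\sigma\delta^{-2}\mu<\mu,
\]
which is impossible. Hence the solution is stable.

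By Theorem~\ref{thm:main}(i) and \eqref{ell}, $w(U)\ge c$ on $\{d<c\eps\}$, so this set has measure at most $C\eps^{2/3}$. Lemma~\ref{lem:basic} and a covering argument give
\[
\int_\Omega|\nabla U|\le C+\frac C\eps\int_\Omega e^{-cd/\eps}\le C+\frac C\eps\big|\{d<c\eps\}\big|\le C\eps^{-1/3}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACO} G.~Alberti, R.~Choksi, F.~Otto, \emph{Uniform energy distribution for an isoperimetric problem with long-range interactions}, J. Amer. Math. Soc. 22 (2009).

\bibitem{AC} L.~Ambrosio, X.~Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000).

\bibitem{BCN} H.~Berestycki, L.~Caffarelli, L.~Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa 25 (1997).

\bibitem{CD} P.~Carter, A.~Doelman, K.~Lilly, E.~Obermayer, S.~Rao, \emph{Criteria for the (in)stability of planar interfaces in singularly perturbed 2-component reaction-diffusion equations}, arXiv:2207.05128.

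\bibitem{CH} R.~G.~Casten, C.~J.~Holland, \emph{Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations 27 (1978).

\bibitem{Cho} R.~Choksi, \emph{Scaling laws in microphase separation of diblock copolymers}, J. Nonlinear Sci. 11 (2001).

\bibitem{CMKS} S.~Cygan, A.~Marciniak-Czochra, G.~Karch, K.~Suzuki, \emph{Stable discontinuous stationary solutions to reaction-diffusion-ODE systems}, arXiv:2111.01214.

\bibitem{Fife} P.~C.~Fife, \emph{Boundary and interior transition layer phenomena for pairs of second-order differential equations}, J. Math. Anal. Appl. 54 (1976).

\bibitem{GK} I.~C.~Gohberg, M.~G.~Kre\u{\i}n, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.

\bibitem{Kah} W.~Kahan, \emph{Spectra of nearly Hermitian matrices}, Proc. Amer. Math. Soc. 48 (1975).

\bibitem{LWWW} Y.~Liu, K.~Wang, J.~Wei, K.~Wu, \emph{On Dancer's conjecture for stable solutions with sign-changing nonlinearity}, Proc. Amer. Math. Soc. 152 (2024).

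\bibitem{Mat} H.~Matano, \emph{Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. 15 (1979).

\bibitem{MTH} M.~Mimura, M.~Tabata, Y.~Hosono, \emph{Multiple solutions of two-point boundary value problems of Neumann type with a small parameter}, SIAM J. Math. Anal. 11 (1980).

\bibitem{Mod} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{MO} C.~B.~Muratov, V.~V.~Osipov, \emph{General theory of instabilities for patterns with sharp interfaces in reaction-diffusion systems}, Phys. Rev. E 53 (1996).

\bibitem{NF} Y.~Nishiura, H.~Fujii, \emph{Stability of singularly perturbed solutions to systems of reaction-diffusion equations}, SIAM J. Math. Anal. 18 (1987).

\bibitem{NS} Y.~Nishiura, H.~Suzuki, \emph{Nonexistence of higher dimensional stable Turing patterns in the singular limit}, SIAM J. Math. Anal. 29 (1998), 1087--1105.

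\bibitem{Osh} Y.~Oshita, \emph{On stable nonconstant stationary solutions and mesoscopic patterns for FitzHugh-Nagumo equations in higher dimensions}, J. Differential Equations 188 (2003).

\bibitem{Reg} D.~Reggiani, \emph{A calibration approach to lamellar minimizers of the Ohta-Kawasaki and Yukawa energies}, arXiv:2612.39434.

\bibitem{SS} K.~Sakamoto, H.~Suzuki, \emph{Spherically symmetric internal layers for activator-inhibitor systems II}, J. Differential Equations 204 (2004).

\bibitem{Spa} E.~N.~Spadaro, \emph{Uniform energy and density distribution: diblock copolymers' functional}, Interfaces Free Bound. 11 (2009).

\bibitem{SZ} P.~Sternberg, K.~Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998).

\bibitem{TN} M.~Taniguchi, Y.~Nishiura, \emph{Instability of planar interfaces in reaction-diffusion systems}, SIAM J. Math. Anal. 25 (1994).

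\bibitem{Ton} Y.~Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. 13 (2005).

\bibitem{Yan} E.~Yanagida, \emph{Mini-maximizers for reaction-diffusion systems with skew-gradient structure}, J. Differential Equations 179 (2002).

\end{thebibliography}

\end{document}
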